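# Noncrossing Set Partitions, a Wedge Exponent and the Bousquet-Mélou–Xin Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bousquet-Mélou and Xin conjectured that the generating function of $k$-noncrossing set partitions is not D-finite when $k\ge4$. We prove this for $k=4$ and for all sufficiently large $k$. The partitions are counted by a walk in a cone whose critical exponent is not known explicitly. We show that a later exponent differs from it by the exponent of a planar wedge, which is irrational. The argument needs a finite non-resonance condition on Dirichlet eigenvalues. We verify it for large $k$ through a Gaussian Hermitian matrix model with correlated diagonal, and for $k=4$ by interpolating between reflection groups.

## 1. Introduction and Main Results

Draw a partition of $\{1,\dots,n\}$ by joining consecutive elements of each block with an arc. It is *$k$-noncrossing* if there are no arcs $(i_1,j_1),\dots,(i_k,j_k)$ with $i_1<\dots<i_k<j_1<\dots<j_k$. Let $C_k(n)$ count these partitions, and let $\mathcal C_k(t)=\sum_nC_k(n)t^n$. Chen, Deng, Du, Stanley and Yan [7] showed by an RSK-type insertion that $C_k(n)$ counts walks on Young diagrams with fewer than $k$ rows.

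The numbers $C_2(n)$ are the Catalan numbers. Bousquet-Mélou and Xin [5] proved that $\mathcal C_3$ is D-finite, that is, it satisfies a linear differential equation with polynomial coefficients. They conjectured that $\mathcal C_k$ is not D-finite for any $k\ge4$. Series computations support this [6], but we know of no $k$ for which it had been proved.

The usual way to exclude D-finiteness, due to Bostan, Raschel and Salvy [4], is to show that the critical exponent of Denisov and Wachtel [8] is irrational. Here that exponent comes from a spherical eigenvalue with no known formula. Hillairet, Jenne and Raschel [10] proposed looking at later exponents, and studied them for Brownian motion. Complete expansions for two quadrant models were obtained in [9].

We use two ideas from the work of Houdré and Kidonakis on Markov random words [11]. First, the exponent $\pi/\theta$ of a single planar wedge can rule out a finite-dimensional description of a higher-dimensional cone problem. Second, a covariance that is isotropic on the trace-zero hyperplane has a Hermitian matrix model, whatever it does in the trace direction. With $d=k-1$, our covariance and wedge exponent are
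$$\Sigma=I-\frac1k\mathbf 1\mathbf 1^T,\qquad \kappa=\frac\pi\theta,\qquad \theta=\frac12\arccos\frac1d .$$
By Niven's theorem, $\kappa$ is irrational for $k\ge4$. For $k=3$ it equals $6$.

Let $\Delta=\sum\Sigma_{ij}\partial_i\partial_j$, which is the Laplacian of the norm $|x|^2=\sum x_i^2+(\sum x_i)^2$. Write the Dirichlet eigenvalues of the spherical simplex $\{|x|=1,\ x_1>\dots>x_d>0\}$ as $\mu_i^2-(d/2-1)^2$, with $0<\mu_1<\mu_2\le\cdots$. Theorem 4.3 shows that $\mathcal C_k$ is not D-finite whenever $k\ge4$ and
$$\mu_i+\mu_j+2n\ne2\mu_1+2\kappa\qquad\text{for all } i,j\ge1,\ n\in\mathbb N=\{0,1,\dots\}.\tag{1.1}$$
Theorems 5.3 and 6.2 verify (1.1), and give our main result:

> *The series $\mathcal C_k$ is not D-finite for $k=4$, nor for any sufficiently large $k$.*

Finitely many cases of the conjecture remain open, and we do not compute the threshold. Each remaining case is reduced to finitely many strict inequalities between eigenvalues.

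Section 2 turns the counting problem into a Green function problem and solves the planar wedge. Section 3 expands the Green function, and Section 4 finds an irrational exponent in the expansion. Sections 5 and 6 check (1.1).

## 2. Vacillating Tableaux and the Planar Wedge

This section introduces the difference operator behind $\mathcal C_k$ and its two-coordinate reduction. Throughout, $k\ge4$ and $\mathbb Z_+=\{1,2,\dots\}$. Functions on an orthant are antisymmetric in the coordinates, and are extended by zero outside it. With $e_0=0$, let
$$\mathcal Lf(x)=\frac1k\sum_{i,j=0}^d\big(f(x+e_i-e_j)-f(x)\big),\qquad x\in\mathbb Z_+^d .$$
This operator is self-adjoint and nonpositive on $\ell^2$. Its Taylor series is $\Delta$ plus terms of even order at least four. Let $\delta$ be the antisymmetric unit vector supported on the permutations of $(d,\dots,1)$ and positive at that point.

**Proposition 2.1.** *For $m>0$ and $t=(k^2+km^2)^{-1}$,*
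$$g(m):=\langle\delta,(m^2-\mathcal L)^{-1}\delta\rangle=k(\mathcal C_k(t)-1).$$

*Proof.* Let $\mathsf U$ add a box to a diagram with at most $d$ rows, in all possible ways, and let $\mathsf D=\mathsf U^*$. By [7], $C_k(n)$ counts the walks of $2n$ steps on these diagrams, from $\varnothing$ to $\varnothing$, which alternately remove at most one box and add at most one box. Since $\mathsf D\varnothing=0$,
$$C_k(n+1)=\langle\varnothing,((1+\mathsf U)(1+\mathsf D))^{n+1}\varnothing\rangle=\langle\varnothing,((1+\mathsf D)(1+\mathsf U))^n\varnothing\rangle .$$
Identify $\lambda$ with the antisymmetrized point $(\lambda_i+d+1-i)_i$. Then $\mathsf U$ is the sum of the upward shifts, which never leave $\mathbb Z_+^d$. Hence $(1+\mathsf D)(1+\mathsf U)=k^2+k\mathcal L$, and summing a geometric series finishes the proof. ∎

Our arithmetic input is the theorem of Chudnovsky–Chudnovsky and Katz; see [1] and [4]. It states that the minimal differential equation of a D-finite series with integer coefficients and positive radius of convergence has only regular singularities, with rational exponents. It therefore suffices to expand $g(m)$ in terms $m^\beta(\log m)^l$ as $m\downarrow0$, and to find a nonzero term with $\beta$ irrational.

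For $1\le j\le d$, let $\mathcal L_j$ and $\Delta_j$ be the operators obtained by forgetting all but the first $j$ coordinates. Let $r$ be the Euclidean norm associated with $\Delta_j$, and let $\Omega_j=\{r=1\}\cap\mathbb R_+^j$. If $u$ is an antisymmetric Dirichlet eigenfunction of $\Omega_j$ with eigenvalue $\gamma^2-(j/2-1)^2$, we call the harmonic function
$$r^{1-j/2+\gamma}u$$
a *mode of exponent $\gamma$*. It is *growing* if $\gamma>0$ and *decaying* if $\gamma<0$. For $j=1$ the modes are $x$ and $1$. The least positive exponents $\kappa_j$ satisfy
$$\kappa_1=\tfrac12,\qquad\kappa_2=\kappa,\qquad\kappa_j>\kappa\ \ (j\ge3),\qquad\kappa_d=\mu_1.\tag{2.1}$$
Indeed, $\{x_1>x_2>0\}$ is a wedge of angle $\theta$. For $j\ge3$, the chamber $\{x_1>\dots>x_j>0\}$ lies in the product of this wedge with $\mathbb R^{j-2}$. Domain monotonicity then gives $1-j/2+\kappa_j\ge\kappa$.

On the lattice, the growing mode of the wedge brings the decaying one with it. The proof uses Kenyon's discrete exponentials [12].

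**Lemma 2.2.** *Let $(\rho,\phi)$ be polar coordinates for $\Delta_2$, with $\phi=0$ on the diagonal. There is a polynomially bounded $W$ on $\mathbb Z_+^2$ with $\mathcal L_2W=0$ whose expansion at infinity begins with $\rho^\kappa\sin\kappa\phi$. Its term of degree $-\kappa$ is $A\rho^{-\kappa}\sin\kappa\phi$, with $A\neq0$.*

*Proof.* Set $q=e^{2i\theta}$, $E(s)=(1-s)/(1+s)$, $\xi=E(s)E(qs)$ and $\eta=E(s)E(\bar qs)$. For $P=E(a)E(b)$ we have
$$P+P^{-1}-2=\frac{4(a+b)^2}{(1-a^2)(1-b^2)} .$$
Applying this three times and using $\cos2\theta=1/d$ gives
$$(d-1)(\xi+\xi^{-1}+\eta+\eta^{-1}-4)+\xi/\eta+\eta/\xi-2=0 .$$
The left side is the symbol of $k\mathcal L_2$. Hence the Hadamard finite part
$$Z(x)=\mathrm{f.p.}\int_0^\infty\xi^{x_1}\eta^{x_2}s^{-\kappa-1}\,ds,\qquad x\in\mathbb N^2,$$
satisfies the difference equation on $\mathbb Z_+^2$. Exchanging $x_1$ and $x_2$ conjugates $Z$. If $x_2=0$, rotate the contour to $\arg s=-\theta$. There $\xi$ is real and $e^{i\kappa\theta}=-1$, so $Z$ is real. Thus $\operatorname{Im}Z$ is antisymmetric and vanishes on the axes.

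Since $|\xi|,|\eta|<1$ on $(0,\infty)$, only the endpoints contribute to the expansion for large $x$. Let $w=(1+q)x_1+(1+\bar q)x_2$, a positive multiple of $\rho e^{i\phi}$. Then $\xi^{x_1}\eta^{x_2}$ equals $\exp(-2sw+O(|x|s^3))$ near $0$, and $\exp(-2\bar w/s+O(|x|s^{-3}))$ near $\infty$. Laplace's method gives
$$Z\sim\Gamma(-\kappa)(2w)^\kappa(1+\cdots)+\Gamma(\kappa)(2\bar w)^{-\kappa}(1+\cdots),$$
where the omitted terms have negative integer degrees. As $2\kappa\notin\mathbb Z$, a multiple of $\operatorname{Im}Z$ has the required properties. ∎

## 3. Asymptotic Expansion of the Green Function

We now construct compatible expansions of the Green function at all scales. The scheme is that of matched asymptotics near conical singularities [14], written in Melrose's language of polyhomogeneous functions [15].

Consider positive variables $t_1,\dots,t_n$, up to a common factor. Near each ordering, use the ratios of consecutive variables as coordinates, and let these ratios reach $0$. This gives a compact manifold with corners. It has one face for each splitting of the variables into small and large ones, and that face is the product of the spaces formed by the two groups.

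A function is *polyhomogeneous* if at each face $\{y=0\}$ it has an expansion in terms $y^a(\log y)^l$, with finitely many terms below any bound on $a$. The expansions must hold jointly at the corners, and after any number of differentiations $t_i\partial_{t_i}$. We use four spaces.

| Space | Variables |
|---|---|
| $\Omega_j$ | $x_1,\dots,x_j$ |
| $\mathbb R_+^d$ | $x_1,\dots,x_d,1$ |
| $\mathbb Z_+^j$ | $1,x_1,\dots,x_j$ |
| $\mathcal T=\mathbb Z_+^d\times(0,1]$ | $1,x_1,\dots,x_d,1/m$ |

On $\mathbb R_+^d$ we require rapid decrease as $|x|\to\infty$, and on $\mathcal T$ as $m|x|\to\infty$. Each remaining face is labelled by its set $I$ of small coordinates, and is called an $|I|$-face. On the last two spaces, functions are restricted to the lattice, "small" means bounded, and there is a $0$-face.

Let $\varrho=(\sum1/x_i)^{-1}$. The *order* of a term of $f$ at a face is the exponent $a$ of the corresponding term of $\varrho^{-1}(\prod x_i)^{1/2}f$. The order of $f$ is the least order of its terms. For the right-hand side $F$ of an equation, we use the orders of $\varrho^2F$. With this convention, none of our operators lowers orders.

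In the continuum, a mode of exponent $\gamma$ in the small coordinates has order $\gamma$. A *log-homogeneous* function is a finite sum $r^b\sum_l(\log r)^l\psi_l$ with $\psi_l$ polyhomogeneous on $\Omega_j$. Its order at a face is the least order of the $\psi_l$.

We begin with regularity in the continuum.

**Lemma 3.1.** *Suppose that, near a point of the closed orthant, all the functions $\Delta_j^nf$, $n\ge0$, lie in $H^1$ and vanish on the boundary. Then $f$ is polyhomogeneous there, with order at least $\kappa_i$ at the $i$-faces.*

*Proof.* Induct on the number $i$ of vanishing coordinates of the point. Nearby, the orthant is the orthogonal product of the cone over $\Omega_i$ with a Euclidean space, with variable $z$. Difference quotients give smoothness in $z$. Write $f=\sum f_l(r,z)u_l$, where $u_l$ has eigenvalue $\lambda_l$ on $\Omega_i$. Then
$$\Big(\partial_r^2+\frac{i-1}r\partial_r+\Delta_z-\frac{\lambda_l}{r^2}\Big)f_l=(\Delta_jf)_l .$$
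Repeated integration in $r$ shows that $f_l$ is the power of $r$ in the growing mode times a smooth function of $(r^2,z)$.

Now test the equation against $\chi^2r^{2-2N}f_l$, with $\chi$ a cutoff, and iterate in $N$. For $\lambda_l$ large compared with $N^2$, this gives, on a smaller neighbourhood,
$$\|r^{-N}f_l\|\le C_N\lambda_l^{-N/2}\sum_{n\le N}\|(\Delta_j^nf)_l\|.$$
The equation gives similar bounds for derivatives. So $f$ has an expansion in $r$ with values in the intersection of the domains of all powers of the Laplacian of $\Omega_i$. By induction, that space embeds continuously in a space of polyhomogeneous functions. ∎

**Lemma 3.2.** *Consider either $\Delta_jf=F$ for log-homogeneous functions, or $(\Delta-1)f=F$ for polyhomogeneous functions on $\mathbb R_+^d$.*

*(i) If $F$ has orders $a_I>-1/2$, there is a solution with orders at least $\min(a_I,1/2)$.*

*(ii) Let $F=0$, and let $f$ have order greater than $-\kappa_i$ at the $i$-faces for all $i<p$. Then these orders are at least $\kappa_i$, and the leading term at a $p$-face is a mode in the small coordinates. On $\mathbb R_+^d$, if this holds with $p=d$ and the leading term at the $d$-face is not a decaying mode, then $f=0$.*

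*Proof.* For (ii), induct on $p$. The leading term is log-homogeneous and $\Delta_p$-harmonic. Its orders on $\Omega_p$ are positive, so it can be expanded in eigenfunctions. Each resulting Euler equation has distinct roots, so the term is a mode. If all orders on $\mathbb R_+^d$ are positive, then $f\in H_0^1$, and hence $f=0$.

For (i), induct on the dimension. By (ii), the solution is unique up to a finite-dimensional space of modes, which we fix by orthogonality. Its possible exponents will depend only on those of $F$. By the closed graph theorem it then depends continuously on $F$, so the induction hypothesis also holds with polyhomogeneous parameters.

At an $i$-face $I$, the operator is $\Delta_i$ plus terms that raise the order by at least one at every face $J\subseteq I$. By induction we can solve to all orders at $I$, in powers and logarithms of $r\sum_{p\notin I}1/x_p$. The gain just noted keeps the exponents at the other faces in a fixed discrete set, with boundedly many logarithms for each. Sum the series by Borel's lemma.

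Treat the faces in decreasing order of $|I|$. Each step preserves the vanishing already obtained at faces $J\supset I$, since these concern only the parameters. The remaining right-hand side vanishes to infinite order on the whole boundary.

On $\mathbb R_+^d$, solve for it in $H_0^1$. Energy estimates with polynomial weights give rapid decrease. In the log-homogeneous case, solve by eigenfunction expansion, adding a logarithm when the degree is that of a mode. Lemma 3.1 applies to both solutions. ∎

The next lemma is the lattice counterpart.

**Lemma 3.3.** *For each $j\le d$ there is $\varepsilon_j\in(0,1/4]$ such that the following hold on $\mathbb Z_+^j$.*

*(i) If $F$ is polyhomogeneous with orders at least $a_I$, where $|a_I|\le\varepsilon_j$, then $\mathcal L_jf=F$ has a polyhomogeneous solution with the same bounds.*

*(ii) Let $f$ be polynomially bounded, with $\mathcal L_jf$ rapidly decreasing. Then $f$ is polyhomogeneous. Either $f$ is rapidly decreasing, or its leading term at the $0$-face is a mode. If $\mathcal L_jf=0$ and $f\ne0$, this leading term is a growing mode.*

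*(iii) Let $f,h$ be as in (ii), with leading modes of exponents $\gamma,-\gamma$ and angular parts $u,u'$. Then $[f,h]:=\langle\mathcal L_jf,h\rangle-\langle f,\mathcal L_jh\rangle$ equals $c_j\gamma\int uu'$, where $c_j>0$.*

*Proof.* Induct on $j$. By (ii) the solution in (i) is unique, so parameters are allowed as before. Let $\varepsilon=\min(1/4,\varepsilon_1,\dots,\varepsilon_{j-1})$ and $\varepsilon_j=\varepsilon/2$.

*Step 1: solving up to a rapidly decreasing error.* Expand at every face in powers of $1/r$, which is comparable to the product of the defining functions of all faces. Suppose that $F$ has orders at least $a_I\in[a-\varepsilon,a]$. Consider its lowest term at a face $I$, of order $a'<a$. At an adjacent face $J$, the coefficient of this term has order at least $a_J-a'\in[-\varepsilon,\varepsilon]$.

The leading operator at $I$ is $\Delta_j$ if $I=\varnothing$, and $\mathcal L_{|I|}$ otherwise. Invert it on this term, by Lemma 3.2 or by induction, and cut off away from the face. The correction obeys all the bounds $a_J$. It removes the term, and creates at $I$ only terms of order at least $a'+1$.

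After finitely many such steps, every order is at least $a$. Repeat with $a+\varepsilon$, $a+2\varepsilon$, and so on, and take an asymptotic sum.

Apply this to the error made by restricting a mode of exponent $\gamma$ to the lattice. By Lemma 3.1, that error has all orders at least $-\gamma+1/2$. We obtain a *lattice mode* $h$, for which $\mathcal L_jh$ is rapidly decreasing. After rescaling, $h$ converges to the given mode in $L^2$ on annuli.

*Step 2: the pairing.* Summation by parts against $\chi^2f$ gives the Caccioppoli bound
$$\|\nabla f\|\le CR^{-1}\|f\|+O(R^{-\infty})$$
on an annulus of radius $R$, with a slightly larger annulus on the right. For a smooth cutoff $\chi_R=\chi(\cdot/R)$ equal to $1$ near the origin,
$$[f,h]=\langle f,\mathcal L_j(\chi_Rh)-\chi_R\mathcal L_jh\rangle+O(R^{-\infty}).\tag{3.1}$$
If rescalings of $f$ and $h$ converge in $L^2$, their difference quotients converge weakly. The rescaled right side of (3.1) then tends to $\int f(h\Delta_j\chi+2\nabla\chi\cdot\nabla h)$, evaluated on the limits. For modes of opposite exponents this is $c_j\gamma\int uu'$.

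*Step 3: proof of (ii) and (iii).* For dyadic $R$, let $M(R)=R^{-1}\|f\|_{\ell^2(R\le r<2R)}$. Suppose that $\gamma=\limsup\log M(R)/\log R$ is finite. For small $\eta>0$, there are arbitrarily large $R$ with
$$M(R')\le M(R)\max\{(R'/R)^{\gamma+\eta},(R'/R)^{\gamma-\eta}\}\quad\text{for all }R'.\tag{3.2}$$
To find one, take a record of $M(R)R^{\eta-\gamma}$, and maximize $M(R)R^{-\eta-\gamma}$ from that point on. Along these radii, $M(R)\ge cR^{\gamma-\eta}$.

By Step 2 and Rellich's theorem, a subsequence of the normalized rescalings of $f$ converges to a nonzero harmonic function with zero boundary values. If $\eta$ is small enough, (3.2) forces it to be a mode of exponent $\gamma$.

Subtract lattice modes of exponent $\gamma$ from $f$, so that $[f,h]=0$ for all lattice modes $h$ of exponent $-\gamma$. If the growth exponent were still $\gamma$, the same argument would give a nonzero limit. For a suitable $h$, the main term of (3.1) would then have size at least $cM(R)R^{-\gamma}\ge c'R^{-\eta}$, a contradiction.

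So the growth exponent drops. The exponents of modes are discrete, and iteration shows that $f$ is an asymptotic sum of lattice modes. If $\mathcal L_jf=0$ and no growing mode occurs, then $f=0$. For $j\ge2$ this is the maximum principle, and for $j=1$ it is immediate. Step 2 now gives (iii).

*Step 4: proof of (i).* By Step 1, we may assume that $F$ is rapidly decreasing. Hardy's inequality $\|f/\varrho\|\le C\|\nabla f\|$ and the Lax–Milgram theorem give a solution with $f/\varrho\in\ell^2$. By Step 3 it is an asymptotic sum of decaying lattice modes, so its orders are at least $1/2$. ∎

**Theorem 3.4.** *There is a polyhomogeneous $G$ on $\mathcal T$ such that $(m^2-\mathcal L)G-\delta$ vanishes to infinite order at every face. Moreover, $g(m)=\langle\delta,G\rangle+O(m^\infty)$.*

*Proof.* Repeat Step 1 with $m$ in place of $1/r$. At the $0$-face, the leading operator is $1-\Delta$ in the variable $mx$. At a $j$-face with $j\ge1$, it is $-\mathcal L_j$. Lemmas 3.2 and 3.3 invert these. The last assertion follows from $\|(m^2-\mathcal L)^{-1}\|\le m^{-2}$. ∎

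## 4. An Irrational Exponent

We now follow the decaying term of Lemma 2.2 through the expansion. Put $\mu=\mu_1$, and let $u$ be the corresponding normalized eigenfunction, positive in the chamber. Write the expansions of $G$ at the $0$-face and at the $d$-face as
$$\sum_\alpha m^{\alpha+d/2-1}F_\alpha(mx),\qquad\sum_\beta m^\beta V_\beta(x).$$
The coefficients are polynomials in $\log m$, and $\alpha,\beta$ are the orders of the terms. We have $g(m)\sim\sum m^\beta\langle\delta,V_\beta\rangle$. For certain differential operators $P_n$,
$$(\Delta-1)F_\alpha=\sum_{n\ge1}P_nF_{\alpha-2n},\qquad\mathcal LV_\beta=V_{\beta-2}-\mathbf 1_{\beta=0}\,\delta.\tag{4.1}$$

Compatibility at the corners gives a *matching rule*. Take the coefficient of order $\beta$ at a $j$-face, and expand it at infinity in its $j$ lattice coordinates. Its term of degree $1-j/2+\gamma$ is the term of order $\gamma$ of $F_{\beta-\gamma}$ at that face.

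At a $1$-face, the coefficients solve second-order difference equations in the bounded coordinate. By induction they are polynomials in it, vanishing at $0$. Hence every $F_\alpha$ has order at least $1/2$ at the $1$-faces.

By Lemma 3.3 and its proof, there is a unique polynomially bounded $H$ with $\mathcal LH=0$ and leading mode $r^{1-d/2+\mu}u$. Below, $K_\mu$ is the modified Bessel function.

**Lemma 4.1.** *The following hold.*

*(i) $F_\alpha=0$ for $\alpha<\mu$. At the $j$-faces with $1\le j<d$, $F_\alpha$ has order at least $\mu+\kappa_j-\alpha$.*

*(ii) $V_\beta=0$ if $\beta<2\mu$ and $\beta\notin2\mathbb N$.*

*(iii) $F_\mu=c\,r^{1-d/2}K_\mu(r)u$ with $c\ne0$, and $\langle\delta,H\rangle\neq0$.*

*Proof.* Let $\alpha_j$ be the order of $G$ at the $j$-faces. For $1\le j<d$, the leading coefficient is $\mathcal L_j$-harmonic, so it has a growing mode. Matching gives $\alpha_j\ge\alpha_0+\kappa_j$. In the same way, $\alpha_d\ge\min(0,\alpha_0+\mu)$.

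If $\alpha_0<\mu$, then $(\Delta-1)F_{\alpha_0}=0$, and $F_{\alpha_0}$ has order greater than $-\kappa_j$ at every $j$-face. It vanishes by Lemma 3.2(ii), a contradiction. This proves (i).

A first counterexample to (ii) would be $\mathcal L$-harmonic. Its growing mode would match a term of some $F_{\beta-\mu_i}$, contrary to (i).

The matrix $1+\mathcal L/k$ defines an irreducible killed Markov chain on diagrams. Up to a positive factor, $V_0$ is its Green function, because the difference is harmonic and has no growing mode. So $V_0>0$ in the chamber.

By the invariance principle, the chain doubles its distance from the origin inside a fixed subcone with probability bounded below. It therefore reaches distance $R$ with probability at least $cR^{-C}$, and $V_0$ is not rapidly decreasing. Its leading mode has constant sign in the chamber, so it is a nonzero multiple of $r^{1-d/2-\mu}u$.

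Matching and Lemma 3.2(ii) identify $F_\mu$. Finally, $\langle\delta,H\rangle=[H,V_0]\ne0$ by Lemma 3.3(iii). ∎

The wedge first contributes a new order at $\alpha^*=\mu+2\kappa$.

**Lemma 4.2.** *If $\alpha<\alpha^*$ and $F_\alpha\ne0$, then $\alpha\in\mu_i+2\mathbb N$ for some $i$. If (1.1) holds, the function $y(r)=r^{d/2-1}\int_{\Omega_d}F_{\alpha^*}(r\omega)u(\omega)\,d\omega$ satisfies*
$$y''+\frac{y'}r-\Big(1+\frac{\mu^2}{r^2}\Big)y=B\,r^{-2-2\kappa}K_\mu(r),\qquad B\ne0.\tag{4.2}$$

*Proof.* Let $\alpha$ be the least counterexample to the first claim. Then $(\Delta-1)F_\alpha=0$ by (4.1). For $2\le j<d$, its order at a $j$-face exceeds $\kappa_j-2\kappa\ge-\kappa_j$. By Lemma 3.2(ii), it begins at the $d$-face with a mode of some exponent $-\mu_i$. Thus $V_{\alpha-\mu_i}\ne0$. Since $\alpha-\mu_i<2\kappa<2\mu$, Lemma 4.1(ii) gives $\alpha-\mu_i\in2\mathbb N$, a contradiction.

Under (1.1), no $\alpha^*-2n$ lies in $\mu_i+2\mathbb N$. Hence $(\Delta-1)F_{\alpha^*}=0$. Near a $2$-face write
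$$u\sim b(z)(\rho/r)^\kappa\sin\kappa\phi,$$
where $z$ lies on the corresponding edge of $\Omega_d$.

The coefficient $b$ is not identically zero. Indeed, near a point $z_0$ of the open edge of the chamber, use flat tangential coordinates $\zeta$ centred at $z_0$. The function $\rho^\kappa\sin\kappa\phi\,(\eta^2-|\zeta|^2+C\rho^2)$ is subharmonic for large $C$. By Hopf's lemma and the maximum principle, a small multiple of it lies below $r^{1-d/2+\mu}u$ on a thin cylinder with $|\zeta|\le2\eta$.

The coefficient of $G$ of order $\mu+\kappa$ at this face is $\mathcal L_2$-harmonic. By Lemma 4.1(i), its growing mode has exponent $\kappa$. So it is a multiple of $W$, and the multiple is read off from $F_\mu$. Lemma 2.2 and matching give the leading term
$$F_{\alpha^*}\sim cA\,r^{1-d/2-2\kappa}K_\mu(r)\,b(z)(\rho/r)^{-\kappa}\sin\kappa\phi .$$

Apply Green's formula to $F_{\alpha^*}$ and $u$ on $\Omega_d$. A face contributes nothing if the sum of their orders there is positive. This holds at the $1$-faces. It also holds for $3\le j<d$, where the sum is at least $2\kappa_j-2\kappa>0$ by (2.1). The same inequality makes $\int b^2$ finite.

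The $2$-faces contribute equally by symmetry. Since $\rho^\kappa$ and $\rho^{-\kappa}$ have nonzero Wronskian, their total is a nonzero multiple of $cA\,r^{1-d/2-2\kappa}K_\mu(r)\int b^2$. This proves (4.2). ∎

**Theorem 4.3.** *If $k\ge4$ and (1.1) holds, then $\mathcal C_k$ is not D-finite.*

*Proof.* Suppose first that $\mu$ is irrational. By Lemma 4.1, $V_{2\mu}$ is harmonic and is a multiple of $H$. The multiple matches the nonzero coefficient of $r^\mu$ in $K_\mu$. Thus $m^{2\mu}$ occurs in the expansion of $g$, and we are done.

Now let $\mu$ be rational, so that $\beta^*=2\mu+2\kappa$ is irrational. Suppose that $\beta=\beta^*-2n$, with $n\ge0$, is the least number of this form with $V_\beta\neq0$. Then $V_\beta$ is harmonic, and has a leading mode of some exponent $\mu_j$. Hence $F_{\beta-\mu_j}\ne0$.

Unless $n=0$ and $j=1$, we have $\beta-\mu_j<\alpha^*$, and Lemma 4.2 contradicts (1.1). Therefore
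$$V_{\beta^*-2n}=0\quad(n\ge1),\qquad V_{\beta^*}=c^*H,$$
where $c^*$ is a polynomial in $\log m$. It remains to show that $c^*\ne0$.

By matching, the term of $y$ with exponent $\mu$ is $c^*r^\mu$, and $y$ has no terms with exponents $\mu-2n$, $n\ge1$. It has none with exponents $-\mu-2n$, $n\ge0$, because $V_{2\kappa-2n}=0$ by Lemma 4.1(ii). So the constant term at $r=0$ of $r(y'K_\mu-yK_\mu')$ is $2^\mu\Gamma(\mu+1)c^*$.

On the other hand, $y$ decreases rapidly at infinity, so (4.2) gives
$$r(y'K_\mu-yK_\mu')=-B\int_r^\infty K_\mu(t)^2t^{-1-2\kappa}\,dt .$$
The constant term of the integral is the continuation to $s=-2\kappa$ of the classical formula
$$\int_0^\infty K_\mu(t)^2t^{s-1}dt=\frac{2^{s-3}\,\Gamma(s/2)^2\,\Gamma(s/2+\mu)\,\Gamma(s/2-\mu)}{\Gamma(s)} .$$
Every argument of $\Gamma$ is then irrational, so the value is finite and nonzero. Thus $c^*\neq0$, and $m^{\beta^*}$ occurs in $g$ with coefficient $c^*\langle\delta,H\rangle\ne0$. ∎

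## 5. A Hermitian Matrix Model and Large $k$

The purpose of this section is to show that $\mu_2-\mu_1\to\infty$. Give the $d\times d$ Hermitian matrices the norm $|X|^2=\operatorname{Tr}X^2+(\operatorname{Tr}X)^2$. The standard Gaussian for this norm is the ensemble $\mathcal M_\Sigma$ of [11].

Let $\mathsf V$ be the Vandermonde product. Since $\sum\partial_i\mathsf V=0$, the Laplacian of this norm acts on functions of the eigenvalues as $\mathsf V^{-1}\Delta\mathsf V$. It follows that
$$h=r^{1-d/2+\mu_1}u/\mathsf V$$
is the positive homogeneous harmonic function of the cone of positive definite matrices, with zero boundary values.

The function $h$ is a limit of normalized survival probabilities of Brownian motion in that cone [2]. The cone is convex, so these probabilities are log-concave in the starting point by Prékopa's theorem. Hence $h$ is log-concave. In this section, $c$ and $C$ are absolute positive constants.

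**Lemma 5.1.** $\mu_2^2-\mu_1^2\ge c\,d^3/\log d$.

*Proof.* By Weyl's integration formula, $u^2d\omega$ is the law of the eigenvalues under the normalized measure $h^2d\omega$ on the unit sphere of the cone. Project radially onto $\mathcal D=\{Y>0:\operatorname{Tr}Y=1\}$. The image has density
$$p(Y)\propto h(Y)^2(1+\operatorname{Tr}Y^2)^{-N}$$
for some $N>0$. Since $\operatorname{Tr}Y^2\le1$ on $\mathcal D$, this density is log-concave.

As a symmetric log-concave function of the eigenvalues $y_i$, it satisfies $(y_i-y_j)(\partial_ip-\partial_jp)\le0$. For the vector field $\xi=Y^2-Y\operatorname{Tr}Y^2$ on $\mathcal D$,
$$\xi\cdot\nabla p=\sum_{i<j}y_iy_j(y_i-y_j)(\partial_ip-\partial_jp)\le0,\qquad\operatorname{div}\xi=2d-(d^2+1)\operatorname{Tr}Y^2 .$$
Integration by parts gives $\mathbb E\operatorname{Tr}Y^2\le2/d$. Conjugation acts irreducibly on traceless Hermitian matrices, so the covariance operator of $Y$ is scalar. Its norm is therefore at most $2/(d(d^2-1))$.

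Klartag [13] proved that a log-concave law on $\mathbb R^n$, $n\ge2$, satisfies
$$\operatorname{Var}\varphi\le C\log n\,\|\mathrm{Cov}\|\,\mathbb E|\nabla\varphi|^2 .$$
Take $\varphi=u_2/u$, where $u_2$ is a normalized second eigenfunction. It has variance $1$ and spherical energy $\mu_2^2-\mu_1^2$. Since $|Y|\ge1$, its gradient on $\mathcal D$ is bounded by its spherical gradient. The lemma follows. ∎

**Lemma 5.2.** $\mu_1\le Cd^{5/2}$.

*Proof.* The degree of $h$ is $1-d^2/2+\mu_1$. So $\mu_1^2$ is the Hardy constant of the positive definite cone:
$$\mu_1^2\int\frac{\psi^2}{|X|^2}\le\int|\nabla\psi|^2$$
for Lipschitz $\psi$ with compact support in the closed cone.

A matrix $Z\in\mathcal M_\Sigma$ becomes a GUE matrix after adding an independent Gaussian multiple of $I$. Hence we can choose $a=C\sqrt d$ with $\mathbb P(\|Z\|_{\rm op}\le a/2)\ge1/2$. Take
$$\psi(aI+Z)=e^{-|Z|^2/4}\,(1-\|Z\|_{\rm op}/a)_+ .$$
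Relative to the total Gaussian mass, $\int\psi^2\ge1/8$ and $\int|\nabla\psi|^2\le d^2/2+2/a^2$. On the support, $|X|^2\le4a^2(d+d^2)$. Thus $\mu_1^2\le Cd^5$. ∎

**Theorem 5.3.** *For all sufficiently large $k$, $\mathcal C_k$ is not D-finite.*

*Proof.* The two lemmas give $\mu_2-\mu_1\ge c\sqrt d/\log d$, whereas $2\kappa<11$ for $d\ge3$. For large $d$, (1.1) can therefore fail only with $i=j=1$. That is impossible because $\kappa$ is irrational. Apply Theorem 4.3. ∎

## 6. The Case $k=4$

For $d=3$, we verify (1.1) by comparison with triangles whose spectra are explicit. Let $T$ be the right triangle with hypotenuse $1$ and angle $\pi/3$ at the origin. Consider the cone over $\sqrt K\,T$, placed at unit height. Our chamber is the case $K=1/2$, because the angle between $e_1$ and $\mathbf 1$ has squared cosine $2/3$.

Use polar coordinates $(t,\phi)$ on $T$, and write a function on the spherical triangle as $(1+Kt^2)^{3/4}f$. The numbers $K\mu_i(K)^2$ are then the Dirichlet eigenvalues in $L^2(T)$ of
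$$Q_K(f)=\int_T(1+Kt^2)^2f_t^2+(t^{-2}+K)f_\phi^2-\Big(\frac{11}4K+\frac{15}4K^2t^2\Big)f^2 .$$
Let $S_n(K)$ be the sum of the first $n$ eigenvalues of $Q_K$.

**Lemma 6.1.** *Let $K,K',K''\ge0$ and $\tau\in[0,1]$ satisfy $(1+K)^2=(1-\tau)(1+K')^2+\tau(1+K'')^2$. With $e=K-(1-\tau)K'-\tau K''$,*
$$S_n(K)\ge(1-\tau)S_n(K')+\tau S_n(K'')+\tfrac{25}4ne .$$

*Proof.* By convexity, $e\ge0$. We have
$$Q_K(f)-(1-\tau)Q_{K'}(f)-\tau Q_{K''}(f)=e\int_T2t^2(1-t^2)f_t^2+f_\phi^2+\Big(\frac{15}2t^2-\frac{11}4\Big)f^2 .$$
On $T$ we have $t\le1$, and every angular section has length at most $\pi/3$. So $\int f_\phi^2\ge9\int f^2$, and the right side is at least $\frac{25}4e\int f^2$. Sum over the first $n$ eigenfunctions of $Q_K$, and use Ky Fan's minimum principle. ∎

**Theorem 6.2.** *The series $\mathcal C_4$ is not D-finite.*

*Proof.* Three spectra are classical. The first is Lamé's, and the others belong to finite reflection groups [3].

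| $K$ | Triangle | First eigenvalues of $Q_K$ |
|---|---|---|
| $0$ | half-equilateral | $\frac{16\pi^2}9\,(7,\ 13,\ 19)$ |
| $K_1=14-6\sqrt5$ | icosahedral | $K_1\,(15.5^2,\ 21.5^2,\ 25.5^2)$ |
| $2$ | octahedral | $2\,(9.5^2,\ 13.5^2)$ |

Apply Lemma 6.1 with $(K',K,K'')=(0,\frac12,K_1)$. Then $\tau=0.829042\ldots$ and $e=0.016177\ldots$, which gives
$$S_1(\tfrac12)>137.33,\qquad S_2(\tfrac12)>400.07,\qquad S_3(\tfrac12)>771.77 .$$
Apply it again with $(\frac12,K_1,2)$. Then $\tau=0.038187\ldots$ and $e=0.026311\ldots$, which gives
$$S_1(\tfrac12)<138.44,\qquad S_2(\tfrac12)<404.28 .$$
Since $\mu_n^2=2(S_n-S_{n-1})$ at $K=1/2$,
$$16.57<\mu_1<16.64,\qquad22.87<\mu_2<23.11,\qquad\mu_3>27.11 .$$
The only values of $\mu_i+\mu_j-2\mu_1$ below $10.4$ are therefore $0$ and $\mu_2-\mu_1\in(6.23,6.54)$. On the other hand,
$$2\kappa=\frac{4\pi}{\arccos(1/3)}=10.208\ldots$$
Neither value lies in $2\kappa-2\mathbb N$. So (1.1) holds, and Theorem 4.3 applies. ∎

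**Remark 6.3.** By the symmetry between crossings and nestings [7], the same results hold for $k$-nonnesting partitions. An explicit constant in Lemma 5.1, together with certified eigenvalue bounds confirming (1.1) below the resulting threshold, would complete the conjecture. It would be preferable to remove (1.1) altogether, since its only role is to prevent an exact cancellation. Our argument does not decide whether $\mu_1$ itself is irrational.

## References

1. Y. André, *G-Functions and Geometry*, Vieweg, 1989.
2. R. Bañuelos and R. Smits, Brownian motion in cones, *Probab. Theory Related Fields* 108 (1997).
3. P. Bérard and G. Besson, Spectres et groupes cristallographiques II: domaines sphériques, *Ann. Inst. Fourier* 30 (1980).
4. A. Bostan, K. Raschel and B. Salvy, Non-D-finite excursions in the quarter plane, *J. Combin. Theory Ser. A* 121 (2014).
5. M. Bousquet-Mélou and G. Xin, On partitions avoiding 3-crossings, *Sém. Lothar. Combin.* 54 (2006).
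6. S. Burrill, S. Elizalde, M. Mishna and L. Yen, A generating tree approach to $k$-nonnesting partitions and permutations, *Ann. Comb.* 20 (2016).
7. W. Chen, E. Deng, R. Du, R. Stanley and C. Yan, Crossings and nestings of matchings and partitions, *Trans. Amer. Math. Soc.* 359 (2007).
8. D. Denisov and V. Wachtel, Random walks in cones, *Ann. Probab.* 43 (2015).
9. A. Elvey Price, A. Nessmann and K. Raschel, Logarithmic terms in discrete heat kernel expansions in the quadrant, arXiv:2309.15209.
10. L. Hillairet, H. Jenne and K. Raschel, Lattice walks confined to an octant in dimension 3: (non-)rationality of the second critical exponent, arXiv:2112.03567.
11. C. Houdré and D. Kidonakis, Markovian random words, a Gaussian random matrix model and beyond, arXiv:2610.12950.
12. R. Kenyon, The Laplacian and Dirac operators on critical planar graphs, *Invent. Math.* 150 (2002).
13. B. Klartag, Logarithmic bounds for isoperimetry and slices of convex sets, *Ars Inveniendi Analytica* (2023).
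14. V. Maz'ya, S. Nazarov and B. Plamenevskij, *Asymptotic Theory of Elliptic Boundary Value Problems in Singularly Perturbed Domains*, Birkhäuser, 2000.
15. R. Melrose, Calculus of conormal distributions on manifolds with corners, *Int. Math. Res. Not.* (1992).
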